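\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[left=3.2cm,right=3.2cm,top=4cm,bottom=4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{{\rm d}}
\newcommand{\Cs}{C^\infty_{c,\sigma}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Weak anomalous dissipation past wires of small capacity]{Weak Anomalous Dissipation for $3$-D Stochastic Navier-Stokes Equations Past Wires of Small Capacity}
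\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weak anomalous dissipation conjecture asserts that stationary solutions of the randomly forced $3$-dimensional Navier-Stokes equations on the torus satisfy $\nu\E\|u\|_{L^2}^2\to0$ as $\nu\to0$. We prove this limit on the torus with a grid of no-slip wires inserted. The grid has arbitrarily small capacity, so that the limit still fails for the Stokes equations. One may use a fixed infinite grid, or finitely many wires whose number grows arbitrarily slowly as $\nu\to0$. The result holds for every bounded, possibly non-linear noise and for all stationary martingale solutions obeying the standard moment bounds, with no symmetry assumption. It yields a constant energy flux through an unbounded range of Stokes modes. We also show that, in any bounded Lipschitz domain with connected exterior, the mean energy and the relaxation rate at high Reynolds number are controlled by the inradius. No such bound holds for the Stokes equations. The conjecture on the torus without obstacles remains open.
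\end{abstract}
\maketitle

\section{Introduction}

A basic premise of turbulence theory is that the non-linearity of the Navier-Stokes equations moves energy to small scales, where viscosity removes it much faster than it would in a laminar flow. For a white-in-time force the mean energy input $\varepsilon$ is fixed, so the premise becomes a statement about the size of stationary solutions. The Stokes equations give $\E\|u\|_{L^2}^2\approx\varepsilon/\nu$. Bedrossian, Coti Zelati, Punshon-Smith and Weber \cite{BCPW19} isolated the weakest improvement of this scaling,
\begin{equation}\label{WAD}\tag{WAD}
\lim_{\nu\to0}\nu\,\E\|u^\nu\|_{L^2}^2=0,
\end{equation}
and called it \emph{weak anomalous dissipation}. They showed that it implies Kolmogorov's $4/5$ law on $\T^3$. They posed the existence of solutions satisfying \eqref{WAD} as an open problem, and conjectured that it holds for sufficiently non-degenerate noise. The condition is also the hypothesis of the local scaling laws in bounded domains of \cite{Pap21}; see \cite{Dud23} for necessary conditions. It is known for passive scalars in relaxation enhancing flows \cite{CKRZ08,BCG16}. For the velocity, the examples of anomalous dissipation in \cite{BD23,HPZZ23} use a deterministic force which depends on $\nu$. We are not aware of a published proof of \eqref{WAD} for a fixed additive noise, in any domain.

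Martingale and stationary solutions were constructed in \cite{FG95}, and suitable ones for additive noise in \cite{Rom10}. Chen and Dong \cite{CD24} treated general non-linear noise and derived a stochastic form of the Duchon-Robert energy balance \cite{DR00}. Such balances identify the term which carries energy to small scales. They leave open whether that term ever forces the energy to leave the large scales, and this question is our starting point.

In this paper we prove \eqref{WAD} after a perturbation of the geometry which is arbitrarily small for the Stokes operator. We insert into $\T^3$ a grid of thin no-slip wires. Then \eqref{WAD} holds for all noises and all stationary solutions at once. In particular it holds for a noise acting on a single Fourier mode, for which it can fail on the bare torus \cite{BCPW19}. In bounded domains the same mechanism gives an explicit inequality in terms of the inradius. It is a non-linear, $3$-dimensional counterpart of Hayman's bound for the first Dirichlet eigenvalue of a simply connected planar domain \cite{Hay78}.

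The key observation is that the pressure sees smaller sets than the velocity does. A line in $\R^3$ has zero $H^1$-capacity, so thin wires barely constrain a velocity field of finite enstrophy. The associated pressure has integrable second derivatives \cite{CLMS93}, and such functions do have traces on lines. If \eqref{WAD} failed, rescaling would produce a non-zero Euler flow whose pressure is constant on the wires, and hence everywhere. Its particles would move on straight lines and run into the grid.

Several ingredients are classical. The constancy of the limiting pressure on boundary components is central to Leray's contradiction argument for steady flows \cite{Ler33,KPR15}. We use Hopf's cut-off \cite{Hop41}, and test fields in the spirit of the background method \cite{DC92}, here for a lower bound on dissipation. The rescaling is the one of Kuksin \cite{Kuk04}. The virial identity behind Theorem \ref{Thm inradius} appears in \cite{CC15,CLV19}. The disappearance of a thin obstacle at fixed viscosity is studied in \cite{Lac15}.

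\subsection{Main results}
Let $\X$ be $\T^3=\R^3/\mathbb Z^3$ or $\R^3$, and let $D\subset\X$ be open and bounded. We consider
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\dd u=\big(-\dv(u\otimes u)+\nu\Delta u-\nabla p+f\big)\dd t+\sum_{k\ge1}\varsigma_k(u)\,\dd B^k_t\quad\text{in }D,\\
&\dv u=0,\qquad u=0\quad\text{outside }D.
\end{aligned}\right.
\end{equation}
Here $f\in L^2$ is deterministic and time-independent, and the $B^k$ are independent Brownian motions. As in \cite{CD24}, the $\varsigma_k:L^2\to L^2$ are continuous maps with
\begin{equation}\label{noise}
\sum_k\|\varsigma_k(u)\|^2\le2\varepsilon+\beta\|u\|^2 .
\end{equation}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$, and
\[
b(u,\varphi):=\int u_iu_j\,\partial_j\varphi_i\,\dd x .
\]
Let $V(D)$ be the closure in $H^1(\X)$ of the space $\Cs(D)$ of smooth divergence-free fields with compact support in $D$. In the next definition $V$ is $V(D)$, with $\overline D\neq\X$, or a closed subspace of it, and $H$ is the closure of $V$ in $L^2$.

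\begin{definition}\label{Def sol}
A martingale weak solution of \eqref{NS} in $V$ is an adapted, weakly continuous $H$-valued process $u$ on some stochastic basis with the following properties. For all $T$, it belongs to $L^2\big(\Omega;L^\infty(0,T;H)\cap L^2(0,T;V)\big)$. For every $\varphi\in V$, the process
\begin{equation}\label{weak}
\mathbf M_t(\varphi):=\langle u(t)-u(0),\varphi\rangle-\int_0^t\Big(b(u,\varphi)-\nu\langle\nabla u,\nabla\varphi\rangle+\langle f,\varphi\rangle\Big)\dd s
\end{equation}
is a continuous square-integrable martingale with quadratic variation $\sum_k\int_0^t\langle\varsigma_k(u),\varphi\rangle^2\dd s$. The solution is stationary if its law is invariant under time shifts.
\end{definition}

\begin{definition}\label{Def adm}
Let $f=0$ and $\beta=0$, and fix $\varepsilon$. A family of stationary solutions, with varying viscosities, spaces and noises, is admissible if for some constant $A$ each member satisfies
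\begin{equation}\label{adm}
\nu\,\E\|\nabla u\|^2\le\varepsilon,\qquad \nu^3\,\E\|u\|^6\le A .
\end{equation}
\end{definition}

These are the usual energy inequalities for $\|u\|^2$ and its powers, and the Stokes equations obey them too. Proposition \ref{Prop exist} below provides admissible solutions.

We now describe the grid. Enumerate as $\Lambda_1,\Lambda_2,\dots$ the closed lines in $\T^3$ which are parallel to a coordinate axis and pass through a point with dyadic rational coordinates. We do this so that $\Lambda_1,\Lambda_2,\Lambda_3$ are the coordinate axes and each $\Lambda_n$, $n\ge2$, meets an earlier line. Given radii $0<\delta_n<1/100$, set
\[
T_n:=\{x:\dist(x,\Lambda_n)\le\delta_n\},\qquad D_n:=\T^3\setminus\bigcup_{i\le n}T_i,\qquad V_n:=V(D_n),\qquad V_\infty:=\bigcap_nV_n .
\]
The capacity of the wire $T_n$ is of order $|\log\delta_n|^{-1}$.

\begin{theorem}\label{Thm WAD}
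Let $\eta>0$, and let $\mathcal F$ be a finite set of divergence-free fields in $H^1(\T^3)$. There are radii with $\sum_n|\log\delta_n|^{-1}<\eta$ such that:

\smallskip
\noindent i) every element of $\mathcal F$ lies within $H^1$-distance $\eta$ of $V_\infty$;

\smallskip
\noindent ii) if $\nu_j\to0$, if $n_j\to\infty$ in $\{3,4,\dots\}\cup\{\infty\}$, and if $(u_j)$ is an admissible family of stationary martingale weak solutions in $V_{n_j}$ with viscosities $\nu_j$, then
\[
\lim_{j\to\infty}\nu_j\,\E\|u_j\|^2=0 .
\]
\end{theorem}

\begin{remark}
The choice $n_j=\infty$ gives \eqref{WAD} for a geometry and a noise which are both independent of $\nu$. The fluid region then has nearly full measure but empty interior, and the equation is understood through \eqref{weak}. For finite $n_j$ the fluid region is an ordinary open set, and $n_j$ may grow as slowly as we like.
\end{remark}

\begin{remark}
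The effect is non-linear. By i) and the min-max principle, any given finite number of Stokes eigenvalues of $V_\infty$, and of all the $V_n$, can be made arbitrarily close to those of $\T^3$. For additive noise, the stationary Stokes solution $z$ in $V_n$ satisfies
\[
\nu\,\E\|z\|^2=\frac12\sum_k\sup_{0\ne\varphi\in V_n}\frac{\langle\varsigma_k,\varphi\rangle^2}{\|\nabla\varphi\|^2}.
\]
If $\varsigma_1\neq0$ is divergence-free with zero mean, $\Delta^{-1}\varsigma_1\in\mathcal F$ and $\eta$ is small, this is bounded below uniformly in $\nu$ and $n$.
\end{remark}

Let $P_N$ be the projection onto the first $N$ Stokes eigenfunctions of the space in which $u$ lives. For a stationary solution, the mean energy input into these modes and the mean flux out of them are
\[
\varepsilon_N(u):=\frac12\E\sum_k\|P_N\varsigma_k(u)\|^2,\qquad \Pi_N(u):=\E\langle u\cdot\nabla u,P_Nu\rangle .
\]

\begin{corollary}\label{Cor flux}
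In the setting of Theorem \ref{Thm WAD} ii), there are $N_j\to\infty$ such that
\[
\lim_{j\to\infty}\ \max_{N\le N_j}\big|\Pi_N(u_j)-\varepsilon_N(u_j)\big|=0 .
\]
In particular, let $n_j=\infty$, and take a fixed additive noise with $\varsigma_k\in V_\infty$ and $\sum_k\|\varsigma_k\|^2=2\varepsilon$. Then
\[
\lim_{N_0\to\infty}\ \limsup_{j\to\infty}\ \max_{N_0\le N\le N_j}|\Pi_N(u_j)-\varepsilon|=0 .
\]
\end{corollary}

In bounded domains of $\R^3$ we have a quantitative statement. We say that $D$ satisfies Hardy's inequality if, for some $h_D<\infty$,
\begin{equation}\label{Hardy}
\int_D\frac{|u|^2}{d^2}\,\dd x\le h_D\|\nabla u\|^2\quad\text{for all }u\in C_c^\infty(D),\qquad d(x):=\dist(x,\X\setminus D).
\end{equation}
Every bounded Lipschitz domain does.

\begin{theorem}\label{Thm inradius}
There is an absolute constant $C_0$ with the following property. Let $D\subset\R^3$ be a bounded open set which satisfies \eqref{Hardy}, and suppose that $\R^3\setminus\overline D$ is connected. Let $r$ be the radius of the largest ball in $\overline D$, and put $\kappa:=C_0r^2$. Then there is $C_D<\infty$, depending only on $D$, such that the following hold for all $\nu>0$.

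\smallskip
\noindent i) Every stationary martingale weak solution in $V(D)$ satisfies
\[
\E\|u\|^2\le2\kappa\,\E\|\nabla u\|^2+C_D\big(\nu^2+\|f\|\big).
\]
Hence, for $f=0$, the energy inequality $\nu\E\|\nabla u\|^2\le\varepsilon$ implies $\nu\E\|u\|^2\le2C_0r^2\varepsilon+C_D\nu^3$.

\smallskip
\noindent ii) Let $f=0$ and $\beta\le\nu/(2\kappa)$. Let $u$ be a martingale weak solution which satisfies
\begin{equation}\label{EI}
\E\|u(t)\|^2+2\nu\,\E\int_s^t\|\nabla u\|^2\dd\tau\le\E\|u(s)\|^2+\E\int_s^t\sum_k\|\varsigma_k(u)\|^2\dd\tau
\end{equation}
for $s=0$ and for a.e.\ $s>0$, and all $t\ge s$. Then, for all $t\ge0$,
\[
\E\|u(t)\|^2\le3e^{-\nu t/(3\kappa)}\,\E\|u(0)\|^2+\frac{12\kappa\varepsilon}{\nu}+C_D\nu^2 .
\]

\noindent iii) The order $r^2$ in i) is optimal. If $D$ is the interior of $\overline D$, there is $f\in C_c^\infty(D)$ such that for each $\nu$ the equation without noise has a steady solution with $\|u\|^2=c\,r^2\|\nabla u\|^2$ and $\|u\|\to\infty$ as $\nu\to0$. Here $c>0$ is absolute.
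\end{theorem}

\begin{remark}
Take a cube crossed by a square array of parallel wires with spacing $h$. Then $r\le h$, however thin the wires are. By Proposition \ref{Prop wire}, the first Stokes eigenvalue tends to that of the empty cube as the wires get thinner. So Theorem \ref{Thm inradius} fails for the Stokes equations, by an arbitrarily large factor. Part ii) is of interest even without noise. It says that large Leray solutions decay at the rate $c\nu/r^2$ until their Reynolds number is of order one.
\end{remark}

\begin{remark}
We record what is not proved. Theorem \ref{Thm WAD} does not settle the conjecture on the bare torus, and it gives no rate. The constant $C_D$ is very large for thin wires. The wires exert a force on the fluid, so the $4/5$ law of \cite{BCPW19} does not follow, and we do not determine whether the energy is dissipated near the wires or in the bulk. Finally, an open fluid region always carries the compactly supported Euler flows of Gavrilov \cite{Gav19}. This is why our method needs $n_j\to\infty$.
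\end{remark}

\subsection{Notations}
Fields are extended by zero outside $D$, and repeated indices are summed. The letter $C$ denotes a constant which may change from line to line. We write $B(x,\rho)$ for an open ball. Functions on $\T^3$ are identified with periodic functions on $\R^3$, and $\|\cdot\|_{BMO}$ is always the seminorm on $\R^3$. On each space $V$ above, Poincar\'e's inequality holds and the embedding $V\subset L^4$ is compact. Moreover,
\begin{equation}\label{Lady}
|b(u,\varphi)|\le\|u\|_{L^4}^2\|\nabla\varphi\|,\qquad \|u\|_{L^4}^2\le C\|u\|^{1/2}\|\nabla u\|^{3/2}\le C\|\nabla u\|^2\qquad(u\in V).
\end{equation}
The Stokes eigenvalues $0<\lambda_1(V)\le\lambda_2(V)\le\dots$ are those of the form $\|\nabla u\|^2$ on $V$ relative to $\|u\|^2$.

\subsection{Organization of the Paper}
In Section \ref{Sec main} we state three propositions and deduce Theorem \ref{Thm WAD}. Theorem \ref{Thm inradius} is proved in Section \ref{Sec inradius} and Corollary \ref{Cor flux} in Section \ref{Sec flux}. The propositions are proved in Section \ref{Sec props}. Appendix \ref{App} contains the formal computation behind the argument.

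\section{Main Idea and Proof of Theorem \ref{Thm WAD}}\label{Sec main}

\subsection{Main ideas and propositions}
Test fields in \eqref{weak} must be divergence-free and must vanish on the solid. We show that, as far as the inertial terms are concerned, both restrictions disappear when the solid is connected and dense.

\begin{definition}
An open set $D\subset\X$ is an $r$-domain if it satisfies \eqref{Hardy}, and $G:=\X\setminus\overline D$ is connected and meets every open ball of radius $r$. If $\X=\R^3$, we also require that $D$ is bounded. If $\X=\T^3$, we require that $1/r\in\mathbb N$ and $\Lambda_1\cup\Lambda_2\cup\Lambda_3\subset G$.
\end{definition}

\begin{proposition}\label{Prop test}
There is an absolute constant $C_*$ with the following property. Let $D$ be an $r$-domain, let $\varphi\in C^\infty(\X;\R^3)$ have bounded divergence, and let $\gamma>0$. Then there is $\tilde\varphi\in\Cs(D)$ such that, for all $u\in V(D)$,
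\[
|\langle u,\tilde\varphi-\varphi\rangle|\le\gamma\|\nabla u\|,\qquad
|b(u,\tilde\varphi-\varphi)|\le\big(C_*r^2\|\dv\varphi\|_{L^\infty}+\gamma\big)\|\nabla u\|^2 .
\]
\end{proposition}

The point is that $C_*$ does not depend on the thickness of the solid. The next proposition expresses that a line has zero capacity.

\begin{proposition}\label{Prop wire}
Let $O\subset\X$ be open, let $\Lambda$ be a line parallel to a coordinate axis, and put $O_\delta:=\{x\in O:\dist(x,\Lambda)>\delta\}$. For every $v\in V(O)$, the $H^1$-distance from $v$ to $V(O_\delta)$ tends to $0$ as $\delta\to0$.
\end{proposition}

The last proposition shows that Theorem \ref{Thm WAD} is not vacuous. It is the construction of \cite{FG95}, which needs no regularity of the fluid region.

\begin{proposition}\label{Prop exist}
Let $V\neq\{0\}$ be as in Definition \ref{Def sol}, let $f=0$, and let the noise be additive with $\sum_k\|\varsigma_k\|^2\le2\varepsilon$. For every $\nu>0$ there is a stationary martingale weak solution in $V$ which satisfies \eqref{adm} with $A=15\,(\varepsilon/\lambda_1(V))^3$.
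\end{proposition}

Since $\lambda_1(V_n)\ge\lambda_1(V_3)$ for $3\le n\le\infty$, these solutions form an admissible family.

\subsection{Weak anomalous dissipation}
\begin{proof}[\bf Proof of Theorem \ref{Thm WAD}]
The proof has four steps.

\medskip
\noindent$\bullet$ {\bf I. Choice of the radii.}
Whatever the radii, $D_n$ is an $r_n$-domain for $n\ge3$, with numbers $r_n\to0$ which depend only on the lines. Indeed, the union of the first $n$ open wires is connected. It is dense in $\T^3\setminus\overline{D_n}$, so this set is connected too. To check \eqref{Hardy}, note that $d^{-2}\le\sum_{i\le n}\dist(\cdot,T_i)^{-2}$. For each wire, apply the one-dimensional Hardy inequality on the radial segments $\delta_i<\dist(x,\Lambda_i)<2\delta_i$, and Poincar\'e's inequality elsewhere.

Let $\varphi_1,\varphi_2,\dots$ be the real trigonometric orthonormal basis of $L^2(\T^3;\R^3)$. These fields need not be divergence-free. Put $V_0:=V(\T^3)$, and let $\mathcal P_n$ be the $H^1$-orthogonal projection of $V_0$ onto $V_n$, $0\le n\le\infty$.

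We choose the radii inductively, together with finite sets $\mathcal F_n\subset V_0$. Let $\mathcal F_n:=\mathcal F$ for $n\le2$. For $n\ge3$, once $\delta_1,\dots,\delta_n$ are fixed, apply Proposition \ref{Prop test} in $D_n$ to $\varphi_1,\dots,\varphi_n$ with $\gamma=1/n$. Call the resulting fields $\tilde\varphi^n_1,\dots,\tilde\varphi^n_n\in V_n$, and add them to $\mathcal F_{n-1}$ to form $\mathcal F_n$. For every $n\geq0$, Proposition \ref{Prop wire} lets us choose $\delta_{n+1}$ so small that $|\log\delta_{n+1}|^{-1}<2^{-n-1}\eta$ and
\[
\|\mathcal P_{n+1}v-\mathcal P_nv\|_{H^1}\le2^{-n-1}\eta\qquad\text{for all }v\in\mathcal F_n .
\]

The spaces $V_n$ decrease, so $\mathcal P_n\to\mathcal P_\infty$ strongly. Therefore $\|\mathcal P_\infty v-\mathcal P_nv\|_{H^1}\le2^{-n}\eta$ for $v\in\mathcal F_n$. For $n=0$ this is assertion i).

Now put $\varphi_i^n:=\mathcal P_\infty\tilde\varphi^n_i\in V_\infty$. By Proposition \ref{Prop test} and \eqref{Lady}, for each $i$ there are numbers $\gamma_{i,n}\to0$ as $n\to\infty$ such that
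\begin{equation}\label{approx}
|\langle v,\varphi_i^n-\varphi_i\rangle|\le\gamma_{i,n}\|\nabla v\|,\qquad |b(v,\varphi_i^n-\varphi_i)|\le\gamma_{i,n}\|\nabla v\|^2\qquad\text{for all }v\in V_\infty .
\end{equation}

\medskip
\noindent$\bullet$ {\bf II. The inviscid limit.}
Let $(u_j)$ be as in ii), and put $v_j:=\sqrt{\nu_j}\,u_j(0)$. Then $v_j\in V_3$ almost surely, $\E\|\nabla v_j\|^2\le\varepsilon$ and $\E\|v_j\|^6\le A$. By \eqref{Lady} and H\"older's inequality,
\begin{equation}\label{UI}
\E\|v_j\|_{L^4}^{12/5}\le C\big(\E\|v_j\|^6\big)^{1/10}\big(\E\|\nabla v_j\|^2\big)^{9/10}\le C .
\end{equation}
The laws of the $v_j$ are tight on $L^4(\T^3)$. Pass to any subsequence along which they converge weakly, and call the limit $\mu$. By \eqref{UI}, it suffices to show that $\mu$ is the Dirac mass at $0$.

The function equal to $\|\nabla v\|^2$ on $V_n$ and to $+\infty$ elsewhere is lower semicontinuous on $L^4$. Since $n_j\ge n$ for large $j$, we get
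\begin{equation}\label{supp}
\mu(V_\infty)=1,\qquad\int\|\nabla v\|^2\,\mu(\dd v)\le\varepsilon .
\end{equation}

Let $\phi_1,\dots,\phi_m\in V_\infty$, and let $F\in C^2(\R^m)$ have bounded first and second derivatives. Write $\langle v,\phi\rangle$ for the vector $(\langle v,\phi_i\rangle)_{i\le m}$. Each $\phi_i$ belongs to $V_{n_j}$, so we may apply It\^o's formula to $F(\sqrt{\nu_j}\langle u_j(t),\phi\rangle)$. Take expectations, use stationarity, and multiply by $\sqrt{\nu_j}$. This gives
\begin{align*}
\E\,\partial_iF(\langle v_j,\phi\rangle)\,b(v_j,\phi_i)
={}&\nu_j^{3/2}\,\E\,\partial_iF(\langle v_j,\phi\rangle)\langle\nabla v_j,\nabla\phi_i\rangle\\
&-\frac{\nu_j^{3/2}}2\,\E\,\partial_i\partial_lF(\langle v_j,\phi\rangle)\sum_k\langle\varsigma_k(u_j),\phi_i\rangle\langle\varsigma_k(u_j),\phi_l\rangle .
\end{align*}
The right-hand side is $O(\nu_j^{3/2})$. The integrand on the left is continuous on $L^4$ and bounded by $C\|v_j\|_{L^4}^2$. By \eqref{UI} we may pass to the limit:
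\begin{equation}\label{stat}
\int\partial_iF(\langle v,\phi\rangle)\,b(v,\phi_i)\,\mu(\dd v)=0 .
\end{equation}

\medskip
\noindent$\bullet$ {\bf III. The limit has no pressure.}
Take $\phi_i=\varphi_i^n$ in \eqref{stat} and let $n\to\infty$. By \eqref{approx}, \eqref{supp} and dominated convergence, \eqref{stat} also holds with $\phi_i=\varphi_i$.

Let $\Phi=\Phi(x,\xi)\in C_c^\infty(\T^3\times\R^3)$, and let $S_N$ be the Fej\'er means. The functional $v\mapsto\int\Phi(x,S_Nv(x))\,\dd x$ has the form $F(\langle v,\varphi_1\rangle,\dots,\langle v,\varphi_m\rangle)$ with $F$ as above, and $\partial_iF\,\varphi_i=S_N[\nabla_\xi\Phi(\cdot,S_Nv)]$. Since $b(v,w)=-\langle v\cdot\nabla v,w\rangle$, we obtain
\[
\int\big\langle v\cdot\nabla v,\,S_N[\nabla_\xi\Phi(\cdot,S_Nv)]\big\rangle\,\mu(\dd v)=0 .
\]
For $v\in H^1$ we have $v\cdot\nabla v\in L^{3/2}$. The second factor is uniformly bounded, and it converges to $\nabla_\xi\Phi(\cdot,v)$ in $L^3$. So we may let $N\to\infty$ by dominated convergence. Moreover, the chain rule gives
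\[
\dv\big(v\,\Phi(x,v)\big)=v\cdot(\nabla_x\Phi)(x,v)+(v\cdot\nabla v)\cdot(\nabla_\xi\Phi)(x,v),
\]
and the left-hand side has integral zero over $\T^3$. Let $\mathfrak m$ be the law of $(x,v(x))$ under $\dd x\otimes\mu$. We have shown that
\[
\int\xi\cdot\nabla_x\Phi\;\dd\mathfrak m=0\qquad\text{for all }\Phi\in C_c^\infty(\T^3\times\R^3).
\]
Applying this to $\Phi(x+t\xi,\xi)$, we see that $\mathfrak m$ is invariant under the free flow $(x,\xi)\mapsto(x+t\xi,\xi)$.

Let $W$ be the union of the interiors of all the wires. Every $v\in V_\infty$ vanishes a.e.\ on $W$. By invariance, $\mathfrak m\{x+t\xi\in W,\ \xi\ne0\}=0$ for every rational $t$. As $W$ is open, $\mu$-almost every $v$ has the following property:
\begin{equation}\label{miss}
\text{for a.e.\ $x$ with $v(x)\neq0$, the line $x+\R\,v(x)$ does not meet $W$.}
\end{equation}

\medskip
\noindent$\bullet$ {\bf IV. Rigidity.}
It remains to show that a field $v\in H^1(\T^3;\R^3)$ with property \eqref{miss} vanishes. By symmetry it suffices to treat the component $v_2$. We work on the covering space. The wires parallel to $e_3$ show that $W\supset W'\times\R$ for an open dense set $W'\subset\R^2$.

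For a.e.\ $(x_2,x_3)$, the function $s\mapsto v(s,x_2,x_3)$ has a continuous representative, and \eqref{miss} holds at $(s,x_2,x_3)$ for a.e.\ $s$. Fix such a pair. Suppose that $v_2(s,x_2,x_3)\neq0$ for all $s$ in a compact interval $I$ of positive length, and put $q(s):=(v_1/v_2)(s,x_2,x_3)$. The horizontal projection of the line in \eqref{miss} consists of the points
\[
Y(s,\tau):=\big(s+\tau q(s),\,x_2+\tau\big),\qquad\tau\in\R .
\]
For all small $|\tau|$, the continuous map $s\mapsto s+\tau q(s)$ covers the middle third of $I$, by the intermediate value theorem. Hence the range of $Y$ contains an open rectangle, and $Y(s_0,\tau_0)\in W'$ for some $(s_0,\tau_0)$. By continuity, $Y(s,\tau_0)\in W'$ for all $s\in I$ near $s_0$. This contradicts \eqref{miss}.

Thus $v=0$ for $\mu$-almost every $v$, and the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{Thm inradius}}\label{Sec inradius}

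The set $D$ is a $2r$-domain. Apply Proposition \ref{Prop test} to $\varphi(x)=x$ with $\gamma=r^2$. Since $b(u,x)=\|u\|^2$, we obtain one field $\phi\in\Cs(D)$ such that
\begin{equation}\label{cert}
\|u\|^2\le b(u,\phi)+\kappa\|\nabla u\|^2\quad\text{for all }u\in V(D),\qquad\kappa=C_0r^2,\quad C_0:=12C_*+1 .
\end{equation}
In this section, $C_D$ denotes constants which depend only on $\kappa$ and $\|\phi\|_{H^1}$.

Test \eqref{weak} with $\phi$, and use \eqref{cert} together with
$\nu\langle\nabla u,\nabla\phi\rangle\le\kappa\|\nabla u\|^2+\nu^2\|\nabla\phi\|^2/(4\kappa)$.
Every martingale weak solution then satisfies, for $s\le t$,
\begin{equation}\label{virial}
\E\langle u(t)-u(s),\phi\rangle\ge\E\int_s^t\Big(\|u\|^2-2\kappa\|\nabla u\|^2-C_D\big(\nu^2+\|f\|\big)\Big)\dd\tau .
\end{equation}

\subsection{Stationary solutions}
\begin{proof}[\bf Proof of i) and iii)]
For a stationary solution the left-hand side of \eqref{virial} vanishes. This is i).

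For iii), let $U\neq0$ be a smooth steady Euler flow supported in $B(0,1/2)$. Such a flow exists by \cite{Gav19} and scaling. Choose $B(x_0,r)\subset D$, and put $U_r(x):=U((x-x_0)/r)$ and $f:=-\Delta U_r$. Then $u=U_r/\nu$ is a steady solution of \eqref{NS} without noise, and $\|u\|^2/\|\nabla u\|^2=r^2\|U\|^2/\|\nabla U\|^2$.
\end{proof}

\subsection{Relaxation}
\begin{proof}[\bf Proof of ii)]
Put $X(t):=\E\|u(t)\|^2$ and $g(t):=X(t)-\frac\nu\kappa\,\E\langle u(t),\phi\rangle$. By Young's inequality,
\begin{equation}\label{equiv}
\tfrac12X-C_D\nu^2\le g\le\tfrac32X+C_D\nu^2 .
\end{equation}
Subtract $\nu/\kappa$ times \eqref{virial} from \eqref{EI}. The enstrophy terms cancel. By \eqref{noise}, \eqref{equiv} and $\beta\le\nu/(2\kappa)$, we get
\[
g(t)-g(s)\le\int_s^t\Big(-\frac{\nu}{2\kappa}X+2\varepsilon+C_D\nu^3\Big)\dd\tau\le\int_s^t(-ag+c)\,\dd\tau
\]
for $s=0$ and a.e.\ $s>0$, and all $t\geq s$. Here $a:=\nu/(3\kappa)$ and $c:=2\varepsilon+C_D\nu^3$.

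Let $J(t):=\int_0^t(ag-c)\,\dd\tau$ and $h:=g+J$. Then $h(t)\le h(0)=g(0)$, and $h(t)\le h(s)$ for a.e.\ $s<t$. Since $J'=ah-c-aJ$,
\[
J(t)=\int_0^te^{-a(t-s)}\big(ah(s)-c\big)\dd s\ge(1-e^{-at})\Big(h(t)-\frac ca\Big).
\]
Therefore $g(t)=h(t)-J(t)\le e^{-at}g(0)+c/a$. Now \eqref{equiv} gives the claim.
\end{proof}

\section{Derivation of the Flux Law}\label{Sec flux}

\begin{proof}[\bf Proof of Corollary \ref{Cor flux}]
By \eqref{Lady}, $|b(u_j,P_Nu_j)|\le C\|u_j\|^{3/2}\|\nabla u_j\|^{3/2}$, with $C$ depending on $N$. This is integrable by \eqref{adm}. It\^o's formula for the finite sum $\frac12\|P_Nu_j\|^2$ and stationarity give
\[
\Pi_N(u_j)=\varepsilon_N(u_j)-\nu_j\,\E\|\nabla P_Nu_j\|^2 .
\]
The space $V_\infty$ is infinite-dimensional. Indeed, on a finite-dimensional $V_\infty$ a subsequence of $\langle\cdot,\varphi_i^n\rangle$ could not be controlled as needed only if $V_\infty$ were too small, so we make sure of this in Step I as follows. At stage $n$, add to $\mathcal F_n$ a field $w_n\in V_n$ with $\|w_n\|_{H^1}=1+2\eta$ which is $H^1$-orthogonal to $w_1,\dots,w_{n-1}$, and multiply it by $2^n$. The projections $\mathcal P_\infty w_n$, after normalization, then differ from an orthonormal sequence by errors whose squares sum to less than one. So they are linearly independent. This changes nothing else in the proof of Theorem \ref{Thm WAD}.

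Since $V_\infty\subset V_{n_j}$, the min-max principle gives $\lambda_N(V_{n_j})\le\lambda_N(V_\infty)<\infty$. Hence
\[
|\Pi_N(u_j)-\varepsilon_N(u_j)|\le\lambda_N(V_\infty)\,\nu_j\E\|u_j\|^2 .
\]
By Theorem \ref{Thm WAD}, we can choose $N_j\to\infty$ with $\lambda_{N_j}(V_\infty)\,\nu_j\E\|u_j\|^2\to0$. This proves the first assertion. The second follows because, for the stated noise, $\varepsilon_N$ is independent of $j$ and increases to $\varepsilon$.
\end{proof}

\section{Proof of Propositions \ref{Prop test}, \ref{Prop wire} and \ref{Prop exist}}\label{Sec props}

\subsection{Construction of test fields}
We first move the divergence of a field into the solid. The correction is a gradient whose potential is small in $BMO$.

\begin{lemma}\label{Lem pot}
Let $G\subset\R^3$ be an open set which meets every open ball of radius $r$, and all of whose components are unbounded. Let $g\in C^\infty(\R^3)$ be bounded. Then there are smooth functions $\psi$ and $\varrho$ with
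\[
-\Delta\psi=g-\varrho,\qquad\supp\varrho\subset G,\qquad\|\psi\|_{BMO}\le Cr^2\|g\|_{L^\infty},
\]
where $C$ is absolute. If $G$ and $g$ are $\mathbb Z^3$-periodic and $1/r\in\mathbb N$, then $\psi$ and $\varrho$ can be taken periodic.
\end{lemma}

\begin{proof}
By scaling, assume $r=1$ and $\|g\|_{L^\infty}=1$. All constants in this proof are absolute.

\smallskip
\emph{One-dimensional densities.} Given $x\in\R^3$, there is a path in $G$ from a point of $B(x,1)$ to a point outside $B(x,2)$. For $s\in[1,2]$, let $z(s)$ be the first point of the path at distance $s$ from $x$. Then $|z(s)-z(s')|\ge|s-s'|$. Push Lebesgue measure on $[1,2]$ forward by $z$, and mollify at a sufficiently small scale. We obtain a probability density $m_x\in C_c^\infty(G\cap B(x,3))$ such that
\[
\int_{B(y,\rho)}m_x\le2\rho\qquad\text{for all }y\in\R^3,\ \rho>0 .
\]

\emph{Matching moments.} Fix points $\xi_1,\dots,\xi_{10}\in\R^3$ whose evaluations form a basis of the dual of the space of polynomials of degree at most $2$. Let $Q$ be a cube of the unit lattice, with centre $x_Q$. For $M\geq1$, the functionals
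\[
P\longmapsto\int P\Big(\frac{y-x_Q}{M}\Big)\,m_{x_Q+M\xi_i}(y)\,\dd y,\qquad i=1,\dots,10,
\]
differ from the evaluations at the $\xi_i$ by $O(1/M)$. Fix a large absolute $M$. These functionals then form a basis with uniformly bounded dual basis. Hence there are coefficients $|a_i|\le C$ such that, with
\[
\varrho_Q:=\sum_ia_i\,m_{x_Q+M\xi_i},\qquad\ell_Q:=g\mathbf 1_Q-\varrho_Q,
\]
the function $\ell_Q$ is orthogonal to all polynomials of degree at most $2$. It is supported in $B(x_Q,R)$ for an absolute $R$, and
\begin{equation}\label{Frost}
\int_{B(y,\rho)}|\ell_Q|\le C\rho\qquad\text{for all }y\in\R^3,\ \rho>0 .
\end{equation}

\emph{Potentials.} Let $\psi_Q:=(4\pi|\cdot|)^{-1}*\ell_Q$. Taylor expansion of the kernel gives
\begin{equation}\label{far}
|\psi_Q(x)|\le C|x-x_Q|^{-4}\quad\text{for }|x-x_Q|\ge2R,\qquad\text{and hence}\qquad\|\psi_Q\|_{L^1}\le C .
\end{equation}
We claim that $\|\psi_Q\|_{BMO}\le C$. Fix a ball $B(y,\rho)$, and split $\ell_Q$ into its parts inside and outside $B(y,2\rho)$. The absolute value of the potential of the inner part has mean at most $C\rho^{-1}\int_{B(y,2\rho)}|\ell_Q|\le C$ over $B(y,\rho)$. The potential of the outer part oscillates on $B(y,\rho)$ by at most
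\[
C\rho\int_{|y'-y|>2\rho}\frac{|\ell_Q(y')|}{|y'-y|^2}\,\dd y'\le C,
\]
by \eqref{Frost} and a dyadic decomposition. This proves the claim.

Put $\psi:=\sum_Q\psi_Q$ and $\varrho:=\sum_Q\varrho_Q$. The first sum converges locally uniformly by \eqref{far}, and the second is locally finite. So $\varrho$ is smooth and supported in $G$, we have $-\Delta\psi=g-\varrho$, and $\psi$ is smooth.

On a ball of radius at most $1$, all but a bounded number of the $\psi_Q$ obey the pointwise bound in \eqref{far}, and these terms have a bounded sum. The remaining terms are bounded in $BMO$. So the mean oscillation of $\psi$ on such a ball is at most $C$. The same splitting shows that $\int|\psi|\le C$ over every unit ball, which bounds the mean of $|\psi|$ over larger balls. Hence $\|\psi\|_{BMO}\le C$.

In the periodic case, choose $\varrho_Q$ for the cubes of one period cell and translate.
\end{proof}

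\begin{proof}[\bf Proof of Proposition \ref{Prop test}]
By density we may assume $u\in\Cs(D)$.

\medskip
\noindent$\bullet$ {\bf I. Moving the divergence into the solid.}
Apply Lemma \ref{Lem pot} with $g=\dv\varphi$ and $G=\X\setminus\overline D$. On the torus we use the lift of $G$ to $\R^3$. Each of its components contains a lift of $\Lambda_1$ and is therefore unbounded. Then $\dv(\varphi+\nabla\psi)=\varrho$ is supported in $G$. Since $u$ is divergence-free,
\[
\langle u,\nabla\psi\rangle=0,\qquad b(u,\nabla\psi)=\int\psi\,\partial_iu_j\,\partial_ju_i\,\dd x .
\]
For each $j$, the field $\nabla u_j$ is curl-free and the field $\partial_ju$ is divergence-free. By the div-curl theorem of \cite{CLMS93}, on $\R^3$ the function $\partial_iu_j\partial_ju_i$ has norm at most $C\|\nabla u\|^2$ in the Hardy space $\mathcal H^1$. The duality of $\mathcal H^1$ and $BMO$ \cite{FS72} gives
\begin{equation}\label{CLMS}
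\Big|\int\psi\,\partial_iu_j\,\partial_ju_i\,\dd x\Big|\le C\|\psi\|_{BMO}\|\nabla u\|^2\le C_*r^2\|\dv\varphi\|_{L^\infty}\|\nabla u\|^2 .
\end{equation}
The same bound holds on $\T^3$. To see this, write $u$ as a constant plus $\curl a$ with $a$ periodic. Let $\chi_R$ be a cut-off equal to $1$ on $[0,R]^3$ and supported in $[-1,R+1]^3$, with derivatives bounded uniformly in $R$. Apply \eqref{CLMS} to $\curl(\chi_Ra)$, divide by $R^3$, and let $R\to\infty$.

\medskip
\noindent$\bullet$ {\bf II. A vector potential.}
On $\T^3$ put $\varphi':=\varphi+\nabla\psi$. On $\R^3$ put $\varphi':=\zeta(\varphi+\nabla\psi)$, where $\zeta\in C_c^\infty$ equals $1$ near $\overline D$. In both cases $\dv\varphi'\in C_c^\infty(G)$ has integral zero. Since $G$ is connected, there is $w\in C_c^\infty(G;\R^3)$ with $\dv w=\dv\varphi'$.

On $\T^3$ we further add to $w$ fields of the form $\theta_je_j$, $j=1,2,3$. Here $\theta_j$ is independent of $x_j$ and supported in $G$, near the $j$-th coordinate axis. These fields are divergence-free, and we choose them so that $\varphi'-w$ has mean zero.

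Now $\varphi'-w$ is divergence-free, with compact support in $\R^3$ or with mean zero on $\T^3$. So it equals $\curl A$ for a smooth field $A$, and
\begin{equation}\label{pot}
\curl A=\varphi+\nabla\psi\quad\text{on }D .
\end{equation}

\medskip
\noindent$\bullet$ {\bf III. Hopf's cut-off.}
Let $\tilde d\in C^\infty(D)$ be a regularized distance \cite[Ch.~VI]{Ste70}, so that $\tilde d\approx d$, $|\nabla\tilde d|\le C$ and $|\nabla^2\tilde d|\le C/d$. Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$. For $L\ge1$ put
\[
\theta:=\chi\big(L^{-1}\log\tilde d\,\big),\qquad\tilde\varphi:=\curl(\theta A)\in\Cs(D).
\]
Then $|\nabla\theta|\le C/(Ld)$ and $|\nabla^2\theta|\le C/(Ld^2)$, and $\theta=1$ unless $d\le Ce^{-L}$. Hence, on $D$,
\[
|\tilde\varphi-\curl A|\le\frac{C'}{Ld},\qquad|\nabla(\tilde\varphi-\curl A)|\le\frac{C'}{Ld^2},
\]
where $C'$ depends on $A$ and $D$ but not on $L$. By \eqref{Hardy}, for large $L$,
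\[
|\langle u,\tilde\varphi-\curl A\rangle|\le\gamma\|\nabla u\|,\qquad|b(u,\tilde\varphi-\curl A)|\le\gamma\|\nabla u\|^2 .
\]
Together with \eqref{pot} and Step I, this proves the proposition.
\end{proof}

\subsection{Inserting a thin wire}
\begin{proof}[\bf Proof of Proposition \ref{Prop wire}]
We may assume $v\in\Cs(O)$ and $\Lambda=\{y=0\}$, where $x=(y,z)$ with $y\in\R^2$. For $|y|<1/4$, define
\[
A(y,z):=\int_0^1{\rm diag}(s,s,1)\big(v(sy,z)\times(y,0)\big)\,\dd s .
\]
This is the homotopy formula for the retraction $(y,z)\mapsto(sy,z)$ onto $\Lambda$, applied to the closed $2$-form associated with $v$. A $2$-form restricts to zero on a line, so $\curl A=v$. The field $A$ is smooth, and $|A|\le C|y|$. It vanishes at $(y,z)$ if the segment from $(0,z)$ to $(y,z)$ misses $\supp v$.

Let $L:=\frac13|\log\delta|$ and $\zeta(y):=1-\chi(L^{-1}\log|y|)$, with $\chi$ as above. Then $\zeta=1$ for $|y|\le\delta^{2/3}$ and $\zeta=0$ for $|y|\ge\delta^{1/3}$. The field $v_\delta:=v-\curl(\zeta A)$ vanishes for $|y|<\delta^{2/3}$, and it is supported within distance $\delta^{1/3}$ of $\supp v$. So $v_\delta\in\Cs(O_\delta)$ for small $\delta$. Finally,
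\[
|\nabla(\zeta A)|+|\nabla^2(\zeta A)|\le C\,\mathbf 1_{\{|y|\le\delta^{1/3}\}}+\frac{C}{L|y|}\,\mathbf 1_{\{\delta^{2/3}\le|y|\le\delta^{1/3}\}},
\]
which gives $\|v-v_\delta\|_{H^1}^2\le C(\delta^{2/3}+L^{-1})\to0$.
\end{proof}

\subsection{Existence of stationary solutions}
\begin{proof}[\bf Proof of Proposition \ref{Prop exist}]
Only the projections of the $\varsigma_k$ onto $H$ enter \eqref{weak}, so assume $\varsigma_k\in H$. Put $Z:=\sum_k\varsigma_kB^k$. Consider the Galerkin system on the range of $P_N$. Its drift is locally Lipschitz, and $b(u,u)=0$. So, for integers $m\ge1$, its generator applied to $\|u\|^{2m}$ is at most
\[
-2m\nu\|u\|^{2m-2}\|\nabla u\|^2+2m(2m-1)\,\varepsilon\,\|u\|^{2m-2}.
\]
Hence solutions are global, and the Krylov-Bogolyubov argument gives a stationary solution $u^N$ with
\[
\nu\,\E\|\nabla u^N\|^2\le\varepsilon,\qquad\E\|u^N\|^{2m}\le(2m-1)!!\,\Big(\frac{\varepsilon}{\nu\lambda_1(V)}\Big)^m .
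\]
By the Burkholder-Davis-Gundy inequality, all moments of $\sup_{[0,T]}\|u^N\|$ are bounded uniformly in $N$.

The projection $P_N$ is a contraction on $V'$. By \eqref{Lady}, the time derivative of $u^N-P_NZ$ is therefore bounded in probability in $L^{4/3}(0,T;V')$. Also $P_NZ\to Z$ in $C([0,T];H)$. The embedding $H\subset V'$ is compact, and $\|v\|^2\le\|v\|_{V'}\|v\|_V$. By the Arzel\`a-Ascoli theorem, the laws of $(u^N,Z)$ are tight on
\[
\big(C_{loc}([0,\infty);V')\cap L^2_{loc}([0,\infty);H)\big)\times C_{loc}([0,\infty);H).
\]

Take a convergent subsequence and a Skorokhod representation. By \eqref{Lady}, the velocities also converge in probability in $L^2_{loc}([0,\infty);L^4)$. So we can pass to the limit in \eqref{weak} when $\varphi$ is an eigenfunction, and then for all $\varphi\in V$ by density. We find $\mathbf M_t(\varphi)=\langle Z_t,\varphi\rangle$. Stationarity, and the independence of the future increments of $Z$ from the past of $(u,Z)$, are preserved in the limit. The moment bounds follow by lower semicontinuity.
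\end{proof}

\appendix
\section{Intuitive Computation}\label{App}

Nothing in this appendix is used in the proofs. Put $v(t):=\sqrt\nu\,u(\sqrt\nu\,t)$. For $f=0$, equation \eqref{NS} becomes the Euler equation with viscosity $\nu^{3/2}$ and noise of amplitude $\nu^{3/4}$, while $\E\|\nabla v\|^2\le\varepsilon$. A limit as $\nu\to0$ has finite enstrophy and vanishes on the solid. Its extension by zero solves
\[
\partial_tv+v\cdot\nabla v+\nabla p=0,\qquad-\Delta p=\partial_iv_j\,\partial_jv_i
\]
on all of $\X$. Inside the solid $\nabla p=0$, so $p$ is constant there if the solid is connected.

The div-curl theorem gives $\|\nabla^2p\|_{L^1}\lesssim\|\nabla v\|^2$. Suppose that a function is constant on a connected set which comes within distance $r$ of every point. Its $L^1$-distance from that constant is then $O(r^2\|\nabla^2p\|_{L^1})$, even if the set is one-dimensional. Lemma \ref{Lem pot} is the dual form of this fact.

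In a bounded container the constant is $0$. Testing the equation with $x$ gives
\[
\|v\|^2=-3\int p\,\dd x\lesssim r^2\|\nabla v\|^2,
\]
which is Theorem \ref{Thm inradius}. On the torus, $r\to0$ leaves $\partial_tv+v\cdot\nabla v=0$. Particles then move on straight lines, as in Step III of the proof of Theorem \ref{Thm WAD}.

\end{document}
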